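\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{\!\!}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\tinymat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

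\title[Toroidal forms and the Frobenius map]{Toroidal automorphic forms and the Frobenius map in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zagier's toroidal automorphic forms are defined by integrals along the tori of $\PGL(2)$, and each such integral involves a product of two $L$-values. Let $F$ be a global function field of characteristic $2$. Then $\PGL(2)$ contains one further group of this kind, which comes from the inseparable extension $F^{1/2}$.

We prove a Waldspurger formula for this group, for cuspidal representations $\pi$ of arbitrary level. It contains the single value $L(\pi,1/2)$. Up to local factors, the Fourier coefficients of a cusp form along the group are square roots of the quadratic twists $L(\pi\otimes\eta,1/2)$, so that the cusp form itself plays the role of a form of half-integral weight. In the unramified case, toroidal integrals are products of two such coefficients. We deduce that for every $\pi$ and every odd prime $\ell$, infinitely many of the values $L(\pi\otimes\eta,1/2)$ are $\ell$-adic units. In particular, every non-isotrivial elliptic curve over $F$ has infinitely many quadratic twists with trivial $\ell$-Selmer group.
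\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
In his Bombay lecture of 1979, Zagier (\cite{Zagier}) proposed to study zeros of zeta functions through the automorphic forms on $\PGL(2)$ whose integrals along non-split tori vanish. Lorscheid (\cite{Lorscheid}) developed this theory for a global function field $F$. In odd characteristic, he determined the toroidal Eisenstein series and counted the unramified ones. He also conjectured that an unramified cuspidal representation $\pi$ is toroidal exactly when $L(\pi,1/2)=0$.

One difficulty runs through the subject. A torus belongs to a quadratic character $\eta$ of $F$, and its toroidal integral never sees the $L$-value of interest alone. For an Eisenstein series, the integral is a multiple of $L(\chi,s)L(\chi\eta,s)$, by Hecke's formula. For a cusp form, its square is a multiple of $L(\pi,1/2)L(\pi\otimes\eta,1/2)$, by Waldspurger's formula. The usual way to separate the two factors is to pass to the double cover of $\SL(2)$, where the single factors, or their square roots, occur as Fourier coefficients. In characteristic $2$ there is no such cover.

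We show that in characteristic $2$ no cover is needed. The field $F$ has exactly one inseparable quadratic extension, namely $E=F^{1/2}$. The group $E^\times/F^\times$ defines a subgroup $T$ of $\PGL(2)$, which we call the \emph{inseparable torus}, although it is unipotent as an algebraic group. Since $E/F$ is ramified at every place, one may hope that the second $L$-factor disappears from Waldspurger's formula. We prove that it does.

The simplest case can be stated in the language of vector bundles. Let $X$ be the curve of $F$, of genus $g_F$ over $\FF_q$, and let $\Fr:X\to X$ be the absolute Frobenius. An unramified cusp form $f$ is a function on rank $2$ bundles up to twist. If $f$ generates $\pi$ and has first Whittaker coefficient $1$, then
$$ \biggl(\frac{2}{\#(\Pic X/2\Pic X)}\sum_{\mathcal L\in\Pic X/2\Pic X} f(\Fr_*\mathcal L)\biggr)^{2} \ = \ q^{1-g_F}\,L(\pi,1/2). $$
Moreover, the automorphic characters of $T$ are precisely the characters $\eta\circ\det$ with $\eta^2=1$. Hence every cusp form has a Fourier expansion along $T$ that is indexed by the quadratic characters of $F$. Our results are as follows.
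\begin{enumerate}
 \item For every cuspidal representation $\pi$, the square of the $\eta$-th coefficient is $L(\pi\otimes\eta,1/2)$ times explicit local integrals. The local integral at $x$ is a non-zero form if and only if the local root number is $1$ (Theorem \ref{thm_main}).
 \item If $\pi$ is unramified, this gives a canonical square root $C(\eta)$ of $L(\pi\otimes\eta,1/2)$, up to an explicit power of $q$, in the ring generated by $1/2$ and the Hecke eigenvalues. The toroidal integral for $\eta$ equals $C(1)\,C(\eta)$ times a power of $q$, with no ambiguity of sign (Theorem \ref{thm_unramified}).
 \item For every $\pi$ and every odd prime $\ell$, infinitely many of the values $L(\pi\otimes\eta,1/2)$ are $\ell$-adic units. No prime is excluded, and nothing is assumed about the residual Galois representation. The characters $\eta$ can be taken unramified outside a fixed finite set (Theorem \ref{thm_mod_l}).
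 \item Every non-isotrivial elliptic curve over $F$ has, for every odd prime $\ell$, infinitely many quadratic twists with trivial $\ell$-Selmer group (Corollary \ref{cor_selmer}).
\end{enumerate}
As a by-product, the non-vanishing theorem and the dimension formula of \cite{Lorscheid} extend to characteristic $2$ (Section \ref{section_toroidal}). The method is confined to characteristic $2$, and it offers no new approach to the Riemann hypothesis.

We recall the closest earlier work. The toric period formula is due to Waldspurger (\cite{Waldspurger2}). Over function fields, versions were proved by Lysenko (\cite{Lysenko}), Yun and Zhang (\cite{Yun-Zhang}), Chuang and Wei (\cite{Chuang-Wei}) and, in all characteristics, Qiu (\cite{Qiu}). These concern separable extensions, and we know of no earlier treatment of periods along $T$. The two identities in (2) are analogues of formulas for forms of half-integral weight by Waldspurger (\cite{Waldspurger1}), Kohnen and Zagier (\cite{Kohnen-Zagier}) and Kohnen (\cite{Kohnen}); for function fields of odd characteristic, see Altu\u{g} and Tsimerman (\cite{Altug-Tsimerman}). Abdurrahman and Venkatesh (\cite{Abdurrahman-Venkatesh}) study square classes of central values by cohomological means. Over $\QQ$, statements like (3) were proved for all but finitely many $\ell$ by Ono and Skinner (\cite{Ono-Skinner}) and Bruinier (\cite{Bruinier}), and Prasanna (\cite{Prasanna}) discusses the problem for a given $\ell$. Ulmer (\cite{Ulmer}) obtains non-vanishing twists after an extension of the constant field.

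Our proof follows Waldspurger in integrating Shimizu's theta lift (\cite{Shimizu}) over $T\times T$. The extension of the Weil representation to similitudes is that of Harris and Kudla (\cite{Harris-Kudla}), and the computation of the Whittaker function of the lift is standard. Waldspurger's next step splits the matrix algebra as $E\oplus E^\perp$ and applies the Siegel--Weil formula. This is impossible here, since $E^\perp=E$. The new step is to take the Fourier transform along $E$ instead. It turns the Weil representation into the permutation representation on binary quadratic forms of discriminant $1$, and conjugation by $T$ into multiplication by the Artin--Schreier symbol of the Arf invariant. The argument that leads from (1) to (3) is of a type familiar from Ihara's lemma and from Vatsal's work (\cite{Vatsal}).

The paper has four parts. Part \ref{part_notation} collects facts on cusp forms (Section \ref{section_cusp}) and introduces the tori and the period formula (Section \ref{section_tori}). Part \ref{part_formula} proves the formula: we describe two models of the Weil representation (Section \ref{section_weil}), evaluate the theta lift in both (Section \ref{section_lift}) and compare the results locally (Section \ref{section_proof}). Part \ref{part_unramified} makes everything explicit for spherical vectors (Sections \ref{section_spherical} and \ref{section_roots}). Part \ref{part_nonvanishing} contains the applications to quadratic twists (Section \ref{section_mod_l}) and to toroidal forms (Section \ref{section_toroidal}).

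\part{Notation and definitions}
\label{part_notation}

\noindent
Here we fix notation and measures, define the periods and state the formula that relates them to $L$-values.

\section{Cusp forms for $\PGL(2)$}
\label{section_cusp}

\begin{pg}
Let $q$ be a power of $2$, let $X$ be a smooth projective geometrically connected curve of genus $g_F$ over $\FF_q$, and let $F$ be its function field. At a place $x$ we have the completion $F_x$, its integers $\cO_x$, the maximal ideal $\fp_x=(\varpi_x)$ and the residue cardinality $q_x$. We write $\AA$ for the adeles and put $\cO_\AA=\prod\cO_x$.

Let $G=\PGL(2)$, with groups of points $G_F$, $G_x$ and $G_\AA$, and let $K=\prod K_x$ be the image of $\GL_2(\cO_\AA)$. For a group $H$ over $F$, put $[H]=H_F\backslash H_\AA$. We use the matrices
$$ n(b)=\tinymat 1b01,\qquad e(a)=\tinymat a001,\qquad d(a)=\tinymat 100a,\qquad w=\tinymat 0110. $$
Groups act on functions by right translation, and $gf$ denotes the translate of $f$ by $g$.
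\end{pg}

\begin{pg}
\label{pg_psi}
Fix $\tau\in F$ that is not a square. Then $d\tau\neq0$, and we write $u'=du/d\tau$. Define a character $\psi=\prod\psi_x$ of $F\backslash\AA$ by
$$ \psi_x(a) \ = \ (-1)^{\tr\Res_x(a\,d\tau)}, $$
where the trace goes from the residue field to $\FF_2$. The integer $n_x=\ord_x(d\tau)$ is even since $d\tau/d\varpi_x$ is a square. The dual of $\cO_x$ under $\psi_x$ is $\fp_x^{-n_x}$. We use self-dual measures, so $\vol\cO_x=q_x^{-n_x/2}$, and the product of these volumes is $q^{1-g_F}$.

A \emph{quadratic character} is a character $\eta$ of $F^\times\backslash\AA^\times$ with $\eta^2=1$; the trivial character is included. Put $\wp(a)=a^2+a$. By class field theory, the quadratic characters correspond bijectively to the elements of $F/\wp F$, where $a$ stands for the extension $Y^2+Y=a$. By Schmid's formula (\cite[XIV, \S5]{Serre}), the character that belongs to $a$ is
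\begin{equation}
\label{eq_schmid}
 \eta_a(u) \ = \ \psi(a\,u'/u).
\end{equation}
The same formula holds over $F_x$. In particular, $\psi_x(a\,u'/u)=1$ for $a\in\wp F_x$.
\end{pg}

\begin{pg}
\label{pg_whittaker}
Let $\pi$ be an irreducible cuspidal representation of $G_\AA$. We use the following facts from \cite{Jacquet-Langlands} and \cite{Harder}, which hold in all characteristics.

Every $f\in\pi$ has compact support on $[G]$. With $W_f(g)=\int_{F\backslash\AA}f(n(b)g)\psi(b)\,db$, we have the finite expansion $f(g)=\sum_{a\in F^\times}W_f(e(a)g)$. The map $f\mapsto W_f$ identifies $\pi$ with the restricted tensor product of the local Whittaker models $\cW(\pi_x)$. We call $f$ \emph{factorizable} if $W_f=\prod W_x$.

For $W\in\cW(\pi_x)$, the function $a\mapsto W(e(a))$ vanishes for large $|a|$. It is $O(|a|^\kappa)$ for some $\kappa>0$, because $\pi_x$ is unitary. All locally constant functions of compact support on $F_x^\times$ arise in this way. Since $\psi=\overline\psi$ and $\pi_x$ is self-dual,
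$$ \langle W_1,W_2\rangle \ = \ \int_{F_x^\times}W_1(e(a))\,W_2(e(a))\,\frac{da}{|a|} $$
is a non-degenerate $G_x$-invariant bilinear form.

Normalize $d^\times a$ by $\vol\cO_x^\times=1$. The functional $Z_x(W)=\int W(e(a))\,d^\times a$ is non-zero and satisfies $Z_x(wW)=\varepsilon(\pi_x)Z_x(W)$, where $\varepsilon(\pi_x)=\pm1$ is the local root number.
\end{pg}

\begin{pg}
\label{pg_spherical}
Suppose that $\pi_x$ is unramified, and let $\lambda_x$ be the eigenvalue of the Hecke operator $K_xe(\varpi_x)K_x$. It is an algebraic integer, since the cusp forms of a fixed level form a finite-dimensional space that is spanned by $\ZZ$-valued functions. Let $W_x^0$ be the $K_x$-fixed vector for which the values $w_j=W^0_x(e(\varpi_x^{j-n_x}))$ satisfy
\begin{equation}
\label{eq_recursion}
 w_j=0\quad(j<0),\qquad w_0=1,\qquad q_xw_{j+1}=\lambda_xw_j-w_{j-1}\quad(j\geq0).
\end{equation}
All values of $W_x^0$ lie in $\ZZ[\frac12,\lambda_x]$, and $Z_x(W_x^0)=L_x(\pi,1/2)=q_x/(q_x+1-\lambda_x)$.

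We call $x$ \emph{good} if $\pi_x$ is unramified, $\tau\in\cO_x$ and $n_x=0$. Almost all places are good. Let $S$ be a finite set of places, and write $L^S$ for an $L$-function without its factors in $S$. If $W_f=\prod W_x$ with $W_x=W_x^0$ outside $S$, then
\begin{equation}
\label{eq_hecke}
 \int_{F^\times\backslash\AA^\times}f(e(a))\,d^\times a \ = \ L^S(\pi,1/2)\,\prod_{x\in S}Z_x(W_x).
\end{equation}
\end{pg}

\section{Separable and inseparable tori}
\label{section_tori}

\begin{pg}
Let $\rho=\sqrt\tau$ and $E=F(\rho)=F^{1/2}$. For every $x$, the algebra $E_x=E\otimes F_x$ is the field $F_x^{1/2}$. The norm of $E/F$ is $z\mapsto z^2$, and it gives isomorphisms of rings $E\to F$, $E_x\to F_x$ and $\AA_E\to\AA$.

Let $\partial$ be the $F$-linear derivation of $E$ with $\partial(a+b\rho)=b$. For $z\in E_x$ we have
\begin{equation}
\label{eq_cartier}
 (\partial z)^2=(z^2)' \qquad\text{and}\qquad \psi_x(z^2)=\psi_x(\partial z).
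\end{equation}
Indeed, if $z=a+b\rho$, then $z^2=a^2+b^2\tau$ has derivative $b^2$. Further, $\psi_x(a^2)=1$ because $a^2d\tau$ is exact, and $\psi_x(b^2\tau+b)=\psi_x(\wp(b\tau)\,\tau'/\tau)=1$ by paragraph \ref{pg_psi}.

Put $\psi_E(z)=\psi(z^2)=\psi(\partial z)$ and give $E_x$ the self-dual measure. By the first description of $\psi_E$, squaring preserves measures. By the second, the measure is $da\,db$ in the coordinates $z=a+b\rho$.
\end{pg}

\begin{pg}
\label{pg_T}
The basis $(1,\rho)$ identifies $E$ with the column vectors, and the algebra $M$ of $2\times2$-matrices with the $F$-linear endomorphisms of $E$. Thus $M_F=E\oplus E\partial$. The operator $z+y\partial$ sends $1$ to $z$ and $\rho$ to $z\rho+y$. This shows that $dz\,dy$ is the product of the measures of the four matrix entries, and that
\begin{equation}
\label{eq_det}
 \det(z+y\partial) \ = \ z^2+\partial(zy).
\end{equation}

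The \emph{inseparable torus} is the subgroup $T\subset G$ with $T_F=E^\times/F^\times$, $T_x=E_x^\times/F_x^\times$ and $T_\AA=\AA_E^\times/\AA^\times$. The determinant $G_\AA\to\AA^\times/\AA^{\times2}$ has kernel $\SL_2(\AA)$ and is an isomorphism on $T_\AA$. Hence
$$ G_\AA \ = \ \SL_2(\AA)\rtimes T_\AA, $$
and likewise over $F$ and $F_x$. The group $T_x\simeq F_x^\times/F_x^{\times2}$ is an infinite pro-$2$-group. The group $[T]$ is compact, and its characters are the $\eta\circ\det$ with $\eta$ quadratic.

Give volume $1$ to the image of the units of $E_x$ in $T_x$, so that $\vol T_x=2$. Give volume $1$ to $\SL_2(\cO_x)$. The product of these measures is the Haar measure on $G_x$ with $\vol K_x=1$. We have
$$ \vol\,[T] \ = \ 2. $$
Indeed, let $U\subset T_\AA$ be the image of the unit ideles. Then $T_\AA/T_FU\simeq\Pic X/2\Pic X$ has $2\cdot\#(\Pic X)[2]$ elements. The group $T_F\cap U$ consists of the functions with even divisor modulo squares, and is isomorphic to $(\Pic X)[2]$.
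\end{pg}

\begin{df}
Let $\eta$ be a quadratic character. The \emph{$\eta$-th coefficient} of an automorphic form $f$ is
$$ P_\eta(f) \ = \ \int_{[T]}f(t)\,\eta(\det t)\,dt. $$
For $W_1,W_2\in\cW(\pi_x)$, we put
$$ \alpha_{x,\eta}(W_1,W_2) \ = \ \int_{T_x}\langle tW_1,W_2\rangle\,\eta_x(\det t)\,dt. $$
\end{df}

Fourier inversion on $[T]$ gives the finite expansion
\begin{equation}
\label{eq_expansion}
 f(tg) \ = \ \frac12\,\sum_\eta P_\eta(gf)\,\eta(\det t) \qquad (t\in T_\AA,\ g\in G_\AA).
\end{equation}
The following theorem is proved in Part \ref{part_formula}.

\begin{thm}
\label{thm_main}
Let $\pi$ be an irreducible cuspidal representation of $G_\AA$ and $\eta$ a quadratic character.
\begin{enumerate}
 \item Let $f_1,f_2\in\pi$ with $W_{f_i}=\prod W_{i,x}$. Let $S$ be a finite set such that every $x\notin S$ is good, with $\eta_x$ unramified and $W_{1,x}=W_{2,x}=W_x^0$. Then
 $$ P_\eta(f_1)\,P_\eta(f_2) \ = \ L^S(\pi\otimes\eta,1/2)\ \prod_{x\in S}\alpha_{x,\eta}(W_{1,x},W_{2,x}). $$
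 \item The form $\alpha_{x,\eta}$ is non-zero if and only if $\varepsilon(\pi_x\otimes\eta_x)=1$.
\end{enumerate}
Consequently, $P_\eta$ is non-zero on $\pi$ if and only if $L(\pi\otimes\eta,1/2)\neq0$ and all local root numbers of $\pi\otimes\eta$ are $1$.
\end{thm}

\begin{pg}
\label{pg_forms}
We describe the separable tori by binary quadratic forms. Let $\cQ$ be the affine plane of forms $[A,C]=Av_1^2+v_1v_2+Cv_2^2$. The group $G$ acts from the right by $(Qg)(v)=Q(gv)/\det g$. Explicitly,
\begin{equation}
\label{eq_action}
\begin{gathered}
 [A,C]\,n(b)=[A,\,C+b+b^2A],\qquad [A,C]\,w=[C,A],\\ [A,C]\,d(a)=[A/a,\,aC].
\end{gathered}
\end{equation}
The form $Q=[A,C]$ equals $v\mapsto\det(v,m_Qv)$ with $m_Q=\tinymat0CA1$. This identifies $\cQ$ with the matrices of trace $1$ modulo addition of scalars, on which $G$ acts by conjugation.

Let $k$ be $F$ or $F_x$. We have $\det(m_Q+a)=AC+\wp(a)$, and matrices of trace $1$ are conjugate as soon as they have the same determinant. Therefore the $G_k$-orbits in $\cQ(k)$ are classified by the Arf invariant $AC\in k/\wp k$. The stabilizer of $Q$ consists of the elements that conjugate $m_Q$ to $m_Q$ or to $m_Q+1$. It contains the torus $k[m_Q]^\times/k^\times$ with index $2$. As $\wp F_x$ is an open subgroup of $F_x$, each local orbit is open and closed, and hence homeomorphic to the quotient of $G_x$ by the stabilizer.

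For each quadratic character $\eta$, choose $Q_\eta=[A,C]\in\cQ(F)$ with $\eta_{AC}=\eta$, where $Q_1=[0,0]$. Let $F_\eta=F[m_{Q_\eta}]$, and let $T_\eta\subset G$ be the corresponding torus. Thus $T_1$ is the diagonal torus. Give volume $1$ to the image in $T_{\eta,\AA}$ of the unit ideles of $F_\eta$. The \emph{toroidal integral} of a cusp form $f$ is
$$ f_{T_\eta}(g) \ = \ \int_{[T_\eta]}f(tg)\,dt. $$
As in \cite{Lorscheid}, $f$ is \emph{$F_\eta$-toroidal} if $f_{T_\eta}$ vanishes identically, and \emph{toroidal} if this holds for all $\eta$.

The traces of the maximal order $\cO_{\eta,x}$ of $F_\eta\otimes F_x$ form an ideal $\fp_x^{c_x}$. In characteristic $2$, the discriminant of a quadratic order is the square of this ideal. So the conductor of $\eta$ is $2\fc$, where $\fc=\sum c_x\,x$. Choose $g_\eta\in\GL_2(\AA)$ such that each lattice $g_{\eta,x}\cO_x^2$ is stable under $\cO_{\eta,x}$. For $\eta=1$, we take the identity.
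\end{pg}

\begin{lemma}
\label{lemma_integral}
Let $g\in G_x$. Both coefficients of $Q_\eta g=[A,C]$ lie in $\fp_x^{-c_x}$ if and only if $g\in T_{\eta,x}\,g_{\eta,x}K_x$. Every double coset $T_{\eta,x}\,gK_x$ is stable under left multiplication by the stabilizer of $Q_\eta$.
\end{lemma}

\begin{proof}
The multiplier ring of the lattice $g\cO_x^2$ in $F_\eta\otimes F_x$ is $\cO_x+\fp_x^k\cO_{\eta,x}$ for some $k\geq0$. A lattice is free over its multiplier ring, so $k$ determines the double coset. These rings are stable under the non-trivial automorphism, which gives the second claim.

Write $m=m_{Q_\eta}$ and $c=c_x$. The condition on $A$ and $C$ says that $\varpi_x^{c}g^{-1}mg$ lies in $F_x+M(\cO_x)$. The elements of trace $\varpi_x^{c}$ in $F_\eta\otimes F_x$ are those of $\varpi_x^{c}m+F_x$. So the condition says that the multiplier ring contains an element of trace $\varpi_x^{c}$. Its traces form the ideal $\fp_x^{c+k}$, and thus this means $k=0$.
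\end{proof}

\part{The period formula}
\label{part_formula}

\noindent
We write products $f_1\otimes f_2$ as theta lifts. One partial Fourier transform computes the Whittaker function of the lift, and another one computes its integral over $T\times T$.

\section{Two models of the Weil representation}
\label{section_weil}

\begin{pg}
\label{pg_weil}
The following definitions apply over $F_x$ and, by taking tensor products, over $\AA$. Let $\cS$ be the space of Schwartz--Bruhat functions on $M$, and let $B$ be the polar form of the determinant. For $\varphi\in\cS$, put
\begin{gather*}
 \omega(n(b))\varphi(m)=\psi(b\det m)\,\varphi(m),\qquad \omega\tinymat a00{a^{-1}}\varphi(m)=|a|^2\varphi(am),\\
 \omega(w)\varphi(m)=\int\varphi(m_1)\,\psi(B(m,m_1))\,dm_1.
\end{gather*}
For $h=(h_1,h_2)\in\GL_2\times\GL_2$, let $\nu(h)=\det h_1/\det h_2$ and
$$ R(h)\varphi(m) \ = \ |\nu(h)|^{-1}\varphi(h_1^{-1}mh_2). $$

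Write $(r_1;r_2)$ for the matrix with rows $r_1$ and $r_2$, and define
$$ \varphi^\sharp(\xi;r) \ = \ \int\varphi(r_1;r)\,\psi\bigl(\det(r_1;\xi)\bigr)\,dr_1. $$
This is an automorphism of $\cS$. For each of the three kinds of matrices $\sigma$ above, we find
\begin{equation}
\label{eq_sharp1}
 (\omega(\sigma)\varphi)^\sharp(m) \ = \ \varphi^\sharp(\sigma^{-1}m).
\end{equation}
Indeed, the left hand side at $(\xi;r)$ is $\varphi^\sharp(\xi+br;r)$, $\varphi^\sharp(\xi/a;ar)$ and $\varphi^\sharp(r;\xi)$, respectively. Hence $\omega$ extends to a representation of $\SL_2$, for which \eqref{eq_sharp1} holds throughout.

With $\nu=\nu(h)$, one checks for $\sigma=n(b)$ and $\sigma=w$ that $R(h)\omega(\sigma)R(h)^{-1}=\omega(d(\nu)\sigma d(\nu)^{-1})$. Therefore
$$ \omega(g,h) \ = \ \omega\bigl(g\,d(\nu)^{-1}\bigr)\,R(h) $$
is a representation of the group of pairs $(g,h)$ with $g\in\GL_2$ and $\det g=\nu(h)$. For a scalar $a$, the pairs $(a,(a,1))$ and $(1,(a,a))$ act trivially. Substitutions in the variable $r_1$ give
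\begin{equation}
\label{eq_sharp2}
\begin{split}
 \bigl(R(n(b),1)\varphi\bigr)^\sharp(m)&=\psi(b\det m)\,\varphi^\sharp(m),\\
 \bigl(R(e(a),e(a))\varphi\bigr)^\sharp(m)&=|a|\,\varphi^\sharp(m\,e(a)),\\
 \bigl(\omega(h_2/\det h_2,(1,h_2))\varphi\bigr)^\sharp(m)&=\varphi^\sharp(h_2^{-1}mh_2).
\end{split}
\end{equation}
For the last line, note that $(R(1,h_2)\varphi)^\sharp(m)=\varphi^\sharp(e(\det h_2)^{-1}mh_2)$ and apply \eqref{eq_sharp1}.
\end{pg}

\begin{pg}
The second model exists only in characteristic $2$. Every determinant has a unique square root in $E_x^\times$ or $\AA_E^\times$, which we view as a matrix. So
$$ \omega_0(g) \ = \ \omega\bigl(g,(\sqrt{\det g},1)\bigr) $$
is a representation of $\GL_2$. It is trivial on the center and commutes with $R(t,t)$ for $t\in T$. Define a Schwartz--Bruhat function $\widetilde\varphi$ on $\cQ$ by
$$ \widetilde\varphi\bigl([y^2,\xi^2]\bigr) \ = \ \int\varphi(z+y\partial)\,\psi_E(z\xi)\,dz, $$
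where $y$, $z$ and $\xi$ range over $E_x$ or $\AA_E$. Every Schwartz--Bruhat function on $\cQ$ has this form. If $x$ is good, then $\cO_x[\rho]$ is the ring of integers of $E_x$, and the characteristic function of $M(\cO_x)$ is sent to that of $\cQ(\cO_x)$.
\end{pg}

\begin{prop}
\label{prop_model}
Let $Q=[A,C]$, $g\in G$ and $t\in T$, and put $u=\det t$. Then
$$ (\omega_0(g)\varphi)^\sim(Q)=\widetilde\varphi(Qg) \qquad\text{and}\qquad (R(t,t)\varphi)^\sim(Q)=\psi(AC\,u'/u)\ \widetilde\varphi(Q). $$
\end{prop}

\begin{proof}
The claims are local. Write $A=y^2$ and $C=\xi^2$. It suffices to compare the first claim with \eqref{eq_action} for the generators $n(b)$, $w$ and $d(a)$.

By \eqref{eq_cartier} and \eqref{eq_det},
$$ \psi\bigl(b\det(z+y\partial)\bigr) \ = \ \psi\bigl((\sqrt b\,z)^2\bigr)\,\psi\bigl(\partial(bzy)\bigr) \ = \ \psi_E\bigl(z(\sqrt b+by)\bigr). $$
So $n(b)$ replaces $\xi$ by $\xi+\sqrt b+by$, and hence $C$ by $C+b+b^2A$.

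Again by \eqref{eq_det}, $\psi(B(z+y\partial,z_1+y_1\partial))=\psi_E(z_1y+zy_1)$. Therefore
$$ \omega(w)\varphi(z+y\partial) \ = \ \int\widetilde\varphi([y_1^2,y^2])\,\psi_E(zy_1)\,dy_1, $$
and Fourier inversion shows that $w$ exchanges $A$ and $C$.

If $a=s^2$ with $s\in E_x^\times$, then $\omega_0(d(a))\varphi(m)=|a|^{-1}\varphi(s^{-1}m)$. Multiplication by $s$ scales $dz$ by $|a|$. So $(y,\xi)$ is replaced by $(y/s,s\xi)$, as required.

Finally, $t^{-1}(z+y\partial)t=(z+y\,\partial(t)/t)+y\partial$. Hence $R(t,t)$ multiplies $\widetilde\varphi$ by $\psi_E(\xi y\,\partial(t)/t)$, which equals $\psi(AC\,u'/u)$ by \eqref{eq_cartier}.
\end{proof}

\section{The theta lift}
\label{section_lift}

\begin{pg}
For an adelic $\varphi\in\cS$, Poisson summation gives
$$ \sum_{m\in M_F}\varphi(m) \ = \ \sum_{m\in M_F}\varphi^\sharp(m) \ = \ \sum_{Q\in\cQ(F)}\widetilde\varphi(Q). $$
Call this number $\vartheta(\varphi)$. The first two expressions show that $\vartheta$ is invariant under $\omega(g,h)$ for rational $(g,h)$. For $f\in\pi$ and $h\in\GL_2(\AA)^2$, define
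$$ \Lambda(f,\varphi)(h) \ = \ \int_{[\SL_2]}f(\sigma g)\ \vartheta\bigl(\omega(\sigma g,h)\varphi\bigr)\,d\sigma, $$
where $g$ is any matrix with $\det g=\nu(h)$. The integrand has compact support. The result is a function on $[G]\times[G]$ that is fixed by an open subgroup, and
\begin{equation}
\label{eq_equivariant}
 h\,\Lambda(f,\varphi) \ = \ \Lambda\bigl(gf,\,\omega(g,h)\varphi\bigr).
\end{equation}
The local counterpart, for $W\in\cW(\pi_x)$ and a local $\varphi$, is
$$ \Lambda_x(W,\varphi)(h) \ = \ \int_{\SL_2(F_x)}W(\sigma g)\ \bigl(\omega(g,h)\varphi\bigr)^\sharp(\sigma^{-1})\,d\sigma. $$
Here, too, the integrand has compact support.
\end{pg}

\begin{prop}
\label{prop_lift}
The functions $\Lambda(f,\varphi)$ lie in $\pi\otimes\pi$ and span it. If $W_f=\prod W_x$ and $\varphi=\prod\varphi_x$, then the Whittaker function of $\Lambda(f,\varphi)$ is $\prod\Lambda_x(W_x,\varphi_x)$.
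\end{prop}

\begin{proof}
By \eqref{eq_sharp1} and \eqref{eq_sharp2},
$$ \Lambda(f,\varphi)(n(b),h_2) \ = \ \int_{[\SL_2]}f(\sigma h_2)\sum_{m\in M_F}\psi(b\det m)\,\varphi^\sharp(h_2^{-1}\sigma^{-1}mh_2)\,d\sigma. $$
The constant term in $b$ comes from the singular matrices $m$. The stabilizer of such an $m$ is $\SL_2$ or a maximal unipotent subgroup. Since $f$ is cuspidal, each of these orbits contributes $0$. The $\psi$-coefficient comes from $m\in\SL_2(F)$, and unfolds to
\begin{equation}
\label{eq_coefficient}
 \int_{F\backslash\AA}\Lambda(f,\varphi)(n(b),h_2)\,\psi(b)\,db \ = \ \int_{\SL_2(\AA)}f(h_2\sigma)\,\varphi^\sharp(\sigma^{-1})\,d\sigma.
\end{equation}
As a function of $h_2$, this lies in $\pi$. By \eqref{eq_equivariant} and the finite Fourier expansion in the first variable, $\Lambda(f,\varphi)(h_1,\cdot)$ lies in $\pi$ for every $h_1$.

Let $m^*$ be the adjugate of $m$, and put $\varphi^*(m)=\varphi(m^*)$. This operation commutes with $\omega(\SL_2)$ and satisfies $R(h_1,h_2)\varphi^*=(R(\nu(h)h_2,h_1)\varphi)^*$. Hence replacing $\varphi$ by $\varphi^*$ exchanges the two variables of the lift. So $\Lambda(f,\varphi)$ lies in $\pi$ in each variable, and by admissibility it lies in $\pi\otimes\pi$.

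The right hand side of \eqref{eq_coefficient} is non-zero for suitable $\varphi$. So the lifts span a non-zero subrepresentation of $\pi\otimes\pi$, which is irreducible. The formula for the Whittaker function follows from \eqref{eq_coefficient} at the identity, and from \eqref{eq_equivariant} in general.
\end{proof}

\begin{pg}
\label{pg_local_lift}
By fixing data with non-zero local lift at all other places, we see that the functions $\Lambda_x(W,\varphi)$ lie in $\cW(\pi_x)\otimes\cW(\pi_x)$ and span it. If $x$ is good and $\varphi$ is the characteristic function of $M(\cO_x)$, then $\Lambda_x(W_x^0,\varphi)$ is fixed by $K_x\times K_x$ and has the value $1$ at the identity. So it equals $W_x^0\otimes W_x^0$.
\end{pg}

\begin{prop}
\label{prop_period}
For every quadratic character $\eta$,
$$ (P_1\otimes P_\eta)\bigl(\Lambda(f,\varphi)\bigr) \ = \ \int_{T_{\eta,\AA}\backslash G_\AA}f_{T_\eta}(g)\ \widetilde\varphi(Q_\eta g)\,dg. $$
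\end{prop}

\begin{proof}
Write the points of $T\times T$ as $h=(st,t)$. Then $\nu(h)=\det s$, so we may take $g=s$ in the definition of $\Lambda$. We have $\omega(\sigma s,h)=R(t,t)\,\omega_0(\sigma s)$. By Proposition \ref{prop_model} and \eqref{eq_schmid},
$$ \Lambda(f,\varphi)(st,t) \ = \ \int_{[\SL_2]}f(\sigma s)\sum_{Q=[A,C]\in\cQ(F)}\eta_{AC}(\det t)\ \widetilde\varphi(Q\sigma s)\,d\sigma. $$
Multiply by $\eta(\det t)$ and integrate over $t\in[T]$. This gives the factor $\vol\,[T]=2$ and leaves the forms with $\eta_{AC}=\eta$, which make up the orbit $Q_\eta G_F$. The integrals over $\sigma$ and $s$ combine to an integral over $[G]$, by paragraph \ref{pg_T}. Since $T_{\eta,F}$ has index $2$ in the stabilizer of $Q_\eta$, we obtain
$$ 2\int_{[G]}f(g)\sum_{Q\in Q_\eta G_F}\widetilde\varphi(Qg)\,dg \ = \ \int_{T_{\eta,F}\backslash G_\AA}f(g)\,\widetilde\varphi(Q_\eta g)\,dg. $$
Both sides converge absolutely, as $f$ has compact support and the sum is locally finite. It remains to integrate over $[T_\eta]$ first.
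\end{proof}

\section{Proof of the formula}
\label{section_proof}

\noindent
We regard $\alpha_x=\alpha_{x,1}$ as a linear form on $\cW(\pi_x)\otimes\cW(\pi_x)$.

\begin{lemma}
\label{lemma_local}
For all $W\in\cW(\pi_x)$ and all local $\varphi$,
$$ \alpha_x\bigl(\Lambda_x(W,\varphi)\bigr) \ = \ \int_{T_{1,x}\backslash G_x}Z_x(gW)\ \widetilde\varphi(Q_1g)\,dg. $$
\end{lemma}

\begin{proof}
Put $\varphi_g=\omega_0(g)\varphi$, and let $N_x$ be the group of all $n(b)$. We show that both sides are equal to
$$ I \ = \ \int_{N_x\backslash G_x}W(g)\,\varphi_g(1)\,dg. $$

The function $\widetilde\varphi(Q_1g)$ has compact support modulo $T_{1,x}$, by paragraph \ref{pg_forms}. So the right hand side is the absolutely convergent integral of $W(g)\widetilde\varphi(Q_1g)$ over $G_x$. We have $Q_1n(b)=[0,b]$. With $b=\xi^2$, Fourier inversion on $E_x$ gives
$$ \int_{F_x}\psi(b)\,\widetilde{\varphi_g}([0,b])\,db \ = \ \int_{E_x}\psi_E(\xi)\,\widetilde{\varphi_g}([0,\xi^2])\,d\xi \ = \ \varphi_g(1). $$
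Hence the right hand side equals $I$.

For the left hand side, let $s\in T_x$. By \eqref{eq_sharp1} and \eqref{eq_sharp2},
\begin{align*}
 \Lambda_x(W,\varphi)\bigl(e(a)s,\,e(a)\bigr) \ &= \ |a|\int_{\SL_2(F_x)}W(\sigma s)\,\varphi_s^\sharp(\sigma^{-1}e(a))\,d\sigma\\
 &= \ |a|\int_{\SL_2(F_x)}W(\sigma s)\,\varphi_{\sigma s}^\sharp(e(a))\,d\sigma.
\end{align*}
Integration against $ds\,da/|a|$ yields
$$ \alpha_x\bigl(\Lambda_x(W,\varphi)\bigr) \ = \ \int_{G_x}\int_{F_x}W(g)\,\varphi_g^\sharp(e(a))\,da\,dg. $$
To see that this converges absolutely, write $\sigma=n(b)\tinymat y00{y^{-1}}k$ with $k\in\SL_2(\cO_x)$. The measure is proportional to $|y|^{-2}\,db\,d^\times y\,dk$, and $\sigma^{-1}e(a)=k^{-1}\tinymat{a/y}{b/y}0y$. So $y$ is bounded, and the integral over $a$ and $b$ contributes $O(|y|^2)$. Since $T_x$ is compact, $W(\sigma s)=O(|y|^{2\kappa})$, and convergence follows.

We may thus integrate over $N_x$ first. By Fourier inversion in the first row,
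$$ \iint\psi(b)\,\varphi_{n(b)g}^\sharp(e(a))\,da\,db \ = \ \iint\psi(b)\,\varphi_g^\sharp\tinymat ab01\,da\,db \ = \ \varphi_g(1). $$
So the left hand side equals $I$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Multiplication by $\eta\circ\det$ carries $\pi$ to $\pi\otimes\eta$. It turns $P_\eta$ into $P_1$ and $\alpha_{x,\eta}$ into $\alpha_{x,1}$. So we may assume that $\eta=1$.

Let $x$ be good and let $\varphi_x$ be the characteristic function of $M(\cO_x)$. By Lemma \ref{lemma_integral}, $\widetilde\varphi_x(Q_1g)$ is the characteristic function of $T_{1,x}K_x$, a set of volume $1$ in the quotient. Paragraph \ref{pg_local_lift} and Lemma \ref{lemma_local} give $\alpha_x(W_x^0,W_x^0)=L_x(\pi,1/2)$. Hence the right hand side of (1) does not depend on $S$, and it defines a linear form on $\pi\otimes\pi$.

By Proposition \ref{prop_lift}, it suffices to compare this form with $P_1\otimes P_1$ on the vectors $\Lambda(f,\varphi)$ with factorizable $f$ and $\varphi$. For large $S$, Proposition \ref{prop_period}, formula \eqref{eq_hecke} and Lemma \ref{lemma_local} give
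\begin{align*}
 (P_1\otimes P_1)\bigl(\Lambda(f,\varphi)\bigr) \ &= \ L^S(\pi,1/2)\prod_{x\in S}\ \int_{T_{1,x}\backslash G_x}Z_x(gW_x)\,\widetilde\varphi_x(Q_1g)\,dg\\
 &= \ L^S(\pi,1/2)\prod_{x\in S}\alpha_x\bigl(\Lambda_x(W_x,\varphi_x)\bigr).
\end{align*}
In view of the Whittaker function found in Proposition \ref{prop_lift}, this proves (1).

As $\varphi$ varies, $\widetilde\varphi(Q_1g)$ runs through all locally constant functions of compact support on $T_{1,x}\backslash G_x$ that are invariant under $g\mapsto wg$. Under this substitution, $Z_x(gW)$ is multiplied by $\varepsilon(\pi_x)$. So the integral in Lemma \ref{lemma_local} is non-zero for some $W$ and $\varphi$ exactly if $\varepsilon(\pi_x)=1$. By paragraph \ref{pg_local_lift}, this proves (2).
\end{proof}

\part{Unramified cusp forms}
\label{part_unramified}

\noindent
In this part we evaluate the local integrals for spherical vectors and characters of any conductor. This leads to the explicit square roots.

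\section{Local integrals of spherical vectors}
\label{section_spherical}

\begin{pg}
Fix a place $x$. For $k\geq0$, let $\cO_{x,k}=\cO_x+\fp_x^k\cO_{E_x}$, and choose $\gamma_k\in\GL_2(F_x)$ with $\gamma_k\cO_x^2=\cO_{x,k}$. The image $U_k$ of $\cO_{x,k}^\times$ in $T_x$ has volume $q_x^{-k}$. The determinants of $\cO_{x,k}^\times$ form the group $\cO_x^\times$ if $k=0$, and $\cO_x^{\times2}(1+\fp_x^{2k})$ if $k\geq1$. So if $\eta_x$ has conductor $\fp_x^{2c}$, then $\eta_x\circ\det$ is trivial on $U_k$ if and only if $k\geq c$.

Identify $G_x/K_x$ with the vertices of the tree of lattice classes in $E_x$, and let $v_k$ be the class of $\cO_{x,k}$. These vertices represent the $T_x$-orbits, and $v_k$ has stabilizer $U_k$. Put $v_{-1}=\sqrt{\varpi_x}\,v_0$. For $k\geq0$, the neighbours of $v_k$ are $v_{k-1}$ and the $q_x$ vertices $uv_{k+1}$ with $u\in U_k/U_{k+1}$. The group $T_x$ fixes the midpoint of the edge between $v_{-1}$ and $v_0$.
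\end{pg}

\begin{lemma}
\label{lemma_spherical}
Let $\pi_x$ be unramified, and let $\eta_x$ have conductor $\fp_x^{2c}$.
\begin{enumerate}
 \item $\alpha_{x,\eta}(\gamma_cW_x^0,\gamma_cW_x^0)=q_x^{-c-n_x/2}\,L_x(\pi\otimes\eta,1/2)$.
 \item For every $g\in G_x$, we have $\alpha_{x,\eta}(gW_x^0,gW_x^0)\in\ZZ[\frac12,\lambda_x]\cdot L_x(\pi\otimes\eta,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $x$ and attach to the vertex $v=gK$ the vector $W_v=gW^0$. The sum of the vectors of the neighbours of $v$ is $\lambda W_v$. The number $\langle W_v,W_{v'}\rangle$ depends only on the distance $j$ of $v$ and $v'$; call it $B_j$. Summing the series $\sum w_j^2$ by means of \eqref{eq_recursion}, and using the Hecke relation, we get
$$ B_0=\frac{q^{-n/2}\,q(q+1)}{(q+1)^2-\lambda^2},\qquad B_1=\frac{\lambda B_0}{q+1},\qquad B_2=\frac{\lambda B_1-B_0}{q}. $$
Therefore $B_0\pm B_1=q^{-n/2}\,q/(q+1\mp\lambda)$ and $B_0-B_2=q^{-n/2}$.

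If $c=0$, the integral in (1) is $B_0+\eta(\varpi)B_1$, as claimed. Let $c\geq1$, so that the local $L$-factor is $1$. For $t\notin U_{c-1}$, the distance from $v_c$ to $tv_c$ exceeds the distance from $v_{c-1}$ to $tv_{c-1}$ by $2$. It is thus constant on the coset $tU_{c-1}$, and this coset contributes $0$. On $U_{c-1}$, the distance is $0$ for $t\in U_c$ and $2$ otherwise. So the integral is $q^{-c}(B_0-B_2)$, which proves (1).

Put $\beta(v,v')=\alpha_{\eta}(W_v,W_{v'})$. This function is symmetric, and $\beta(tv,v')=\eta(\det t)\,\beta(v,v')$ for $t\in T$. Hence $\beta(v_k,\cdot)=0$ for $0\leq k<c$, and $\beta(v_{-1},\cdot)=\pm\beta(v_0,\cdot)$. For $k\geq c$, the Hecke relation reads
\begin{equation}
\label{eq_shimura}
 q\,\beta(v_{k+1},\cdot) \ = \ \lambda\,\beta(v_k,\cdot)-\beta(v_{k-1},\cdot).
\end{equation}
So every $\beta(v,\cdot)$ lies in $\ZZ[\frac12,\lambda]\cdot\beta(v_c,\cdot)$. Applying this in both variables, we deduce (2) from (1).
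\end{proof}

\section{Square roots and the factorization of toroidal integrals}
\label{section_roots}

\begin{pg}
Let $\pi$ be unramified at all places, and let $f\in\pi$ be the vector with $W_f=\prod W_x^0$. For $\eta$ of conductor $2\fc$, put $\gamma_\fc=(\gamma_{c_x})_x\in\GL_2(\AA)$ and
$$ C(\eta) \ = \ P_\eta(\gamma_\fc f). $$
The values of $f$ lie in the ring $\ZZ[\frac12][\lambda_x\mid x\in X]$, by the Whittaker expansion. As $[T]$ is a pro-$2$-group of volume $2$, the same holds for $C(\eta)$.

Neither $f$ nor $C(\eta)$ depends on $\tau$. In geometric terms, the orders $\cO_{x,c_x}$ define a curve with function field $E$, which is a double cover of $X$. Then $C(\eta)$ is twice the $\eta$-weighted average of $f$ over the direct images of the line bundles on this curve. For $\eta=1$ the cover is the absolute Frobenius, and part (1) below is the formula of the introduction.
\end{pg}

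\begin{thm}
\label{thm_unramified}
Let $\pi$ be unramified and let $\eta$ be a quadratic character of conductor $2\fc$. Then
\begin{enumerate}
 \item $C(\eta)^2=q^{1-g_F-\deg\fc}\,L(\pi\otimes\eta,1/2)$,
 \item $C(1)\,C(\eta)=q^{1-g_F-\deg\fc}\,f_{T_\eta}(g_\eta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm_main} and Lemma \ref{lemma_spherical}\,(1).

For (2), let $\delta=(e(\varpi_x^{-n_x}))_x$, and let $\varphi_0$ be such that $\varphi_0^\sharp$ is the characteristic function of $M(\cO_\AA)$. Then $\varphi_{0,x}$ is $q_x^{-n_x}$ times the characteristic function of $\delta_xM(\cO_x)$. So $\Lambda(f,\varphi_0)$ is fixed by $\delta K\delta^{-1}\times K$, and is a multiple of $\delta f\otimes f$. Since $W_f(\delta)=1$, formula \eqref{eq_coefficient} shows that $\Lambda(f,\varphi_0)=\delta f\otimes f$.

Put $h=(\gamma_0\delta^{-1},\gamma_\fc)$, $\nu=\nu(h)$ and $\varphi=R(h)\varphi_0$. By \eqref{eq_equivariant},
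$$ \Lambda\bigl(d(\nu)f,\varphi\bigr) \ = \ \gamma_0f\otimes\gamma_\fc f. $$
We compute $\widetilde\varphi_x$, writing $n=n_x$ and $c=c_x$. We have $\ord_x\nu=n-c$. So $\varphi_x$ is $q_x^{-c}$ times the characteristic function of the matrices that map $\cO_{x,c}$ into $\cO_{E_x}$. The lattice $\cO_{x,c}$ has the basis $1$, $\varpi_x^c\sqrt{\varpi_x}$, and $(\partial\sqrt{\varpi_x})^2=\varpi_x'$ has order $-n$. Hence $z+y\partial$ is such a matrix if and only if $z\in\cO_{E_x}$ and $y^2\in\fp_x^{n-2c}$.

It follows that $\widetilde\varphi_x$ is $q_x^{-c-n/2}$ times the characteristic function of the forms $[A,C]$ with $A\in\fp_x^{n-2c}$ and $C\in\fp_x^{-n}$. By \eqref{eq_action}, a form $Q\,d(\nu)^{-1}$ lies in this set if and only if both coefficients of $Q$ lie in $\fp_x^{-c}$.

Now apply Proposition \ref{prop_period} to $d(\nu)f$ and $\varphi$, and substitute $g\,d(\nu)^{-1}$ for $g$. By Lemma \ref{lemma_integral}, $C(1)C(\eta)$ equals $q^{1-g_F-\deg\fc}$ times the integral of $f_{T_\eta}$ over $T_{\eta,\AA}\backslash T_{\eta,\AA}\,g_\eta K$. This set has volume $1$, and $f_{T_\eta}$ is constant on it.
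\end{proof}

\begin{rem}
The argument for \eqref{eq_shimura} applies equally to the numbers $P_\eta(gf)$, and expresses all of them through $C(\eta)$. The resulting recursion is the one satisfied by the Fourier coefficients of a Hecke eigenform of half-integral weight within one square class. In this sense, \eqref{eq_expansion} is the Fourier expansion of the missing metaplectic form.
\end{rem}

\part{Non-vanishing of quadratic twists}
\label{part_nonvanishing}

\noindent
By \eqref{eq_expansion}, an automorphic form is determined by its coefficients. This also holds modulo an odd prime. Since Theorem \ref{thm_main} contains no unknown constant, we obtain information on $L$-values modulo every odd prime.

\section{Central values modulo an odd prime}
\label{section_mod_l}

\begin{lemma}
\label{lemma_invariance}
Let $\Psi$ be a map from $[G]$ to a set, and assume that $\Psi$ is right invariant under an open subgroup. Let $x\neq y$ be places. Suppose that some $t\neq1$ in $G_x$ satisfies $\Psi(tg)=\Psi(g)$ for all $g\in G_x\times G_y$. Then $\Psi(n(b))=\Psi(1)$ for all $b\in\AA$.
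\end{lemma}

\begin{proof}
Let $H$ be the closed subgroup of all elements of $G_x$ that satisfy the condition imposed on $t$. Choose a compact open subgroup $K'$, outside $x$ and $y$, that fixes $\Psi$. Let $\Gamma$ consist of the elements of $\SL_2(F)$ whose component outside $x$ and $y$ lies in $K'$. The restriction of $\Psi$ to $G_x\times G_y$ is left $\Gamma$-invariant, so $\Gamma$ normalizes $H$.

By strong approximation, $\Gamma$ is dense in $\SL_2(F_x)$. Thus $\SL_2(F_x)$ normalizes $H$. Its centralizer in $G_x$ is trivial, so $H$ contains a non-trivial commutator, which lies in $\SL_2(F_x)$. This group is simple, and therefore contained in $H$. The claim follows since $F+F_x$ is dense in $\AA$.
\end{proof}

\begin{pg}
\label{pg_integral}
Let $\ell$ be an odd prime and fix an extension of the $\ell$-adic valuation to $\CC$. The words \emph{integral} and \emph{unit}, and all congruences, refer to this valuation.

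For every $\eta$ and every finite set $S$, the value $L^S(\pi\otimes\eta,1/2)$ is integral. Indeed, $L^S(\pi\otimes\eta,s)$ is a polynomial in $u=q^{-s-1/2}$. Its coefficients are algebraic integers, because each inverse Euler factor is of the form $1-\lambda u^{\deg x}+q_xu^{2\deg x}$ with an algebraic integer $\lambda$, or $1\pm u^{\deg x}$, or $1$. In particular, if $L^S(\pi\otimes\eta,1/2)$ is a unit, then so is $L(\pi\otimes\eta,1/2)$.
\end{pg}

\begin{thm}
\label{thm_mod_l}
Let $\pi$ be an irreducible cuspidal representation of $G_\AA$ and $\ell$ an odd prime. Let $S$ be a finite set that contains all places that are not good, and let $x\neq y$ be places outside $S$. Then there are infinitely many quadratic characters $\eta$, unramified outside $S\cup\{x,y\}$, for which $L^S(\pi\otimes\eta,1/2)$ and $L(\pi\otimes\eta,1/2)$ are $\ell$-adic units.
\end{thm}

\begin{proof}
Choose $f\in\pi$ with $W_f=\prod W_v$ as follows. For $v\notin S$, let $W_v=W_v^0$. For $v\in S$, let $W_v(e(a))$ be the characteristic function of $1+\fp_v$. Then $W_v(1)=1$ for all $v$.

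By the Whittaker expansion, $f(g)$ is integral if $g$ has trivial components in $S$. By weak approximation, all values of $f$ are of this kind. Since $F\backslash\AA$ is a pro-$2$-group of volume $1$, the values of $W_f$ are integral. Hence so are the values of each $W_v$.

For $v\in S$, it follows that
$$ \alpha_{v,\eta}(W_v,W_v) \ = \ \int_{T_v}\int_{1+\fp_v}W_v(e(a)t)\,\eta_v(\det t)\,da\,dt $$
is integral, because the domain is a pro-$2$-group whose volume is a power of $2$.

Let $g\in G_x\times G_y$. Then $P_\eta(gf)=0$ unless $\eta$ is unramified outside $S\cup\{x,y\}$, because $K_v$ contains the units of $E_v$ at a good place $v$. For the remaining $\eta$, Theorem \ref{thm_main} and Lemma \ref{lemma_spherical}\,(2) show that $P_\eta(gf)^2$ is an integral multiple of $L^S(\pi\otimes\eta,1/2)$. So $P_\eta(gf)\equiv0$ unless this $L$-value is a unit.

Suppose that it is a unit for only finitely many of these $\eta$. As $T_x$ is infinite, there is a $t\neq1$ in $T_x$ with $\eta(\det t)=1$ for all of them. By \eqref{eq_expansion}, $f(tg)\equiv f(g)$ for all $g\in G_x\times G_y$. We apply Lemma \ref{lemma_invariance} to the reduction of $f$ and obtain
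$$ 1 \ = \ W_f(1) \ = \ \int_{F\backslash\AA}f(n(b))\,\psi(b)\,db \ \equiv \ 0, $$
a contradiction. The claim about the complete $L$-value follows from paragraph \ref{pg_integral}.
\end{proof}

\begin{cor}
\label{cor_selmer}
Let $\mathcal E$ be a non-isotrivial elliptic curve over $F$ and $\ell$ an odd prime. Then infinitely many quadratic twists $\mathcal E^\eta$, all with good reduction outside one finite set of places, have trivial $\ell$-Selmer group.
\end{cor}

\begin{proof}
We use two known facts, for which we refer to \cite{Tate} and \cite{Ulmer-lectures}. First, there is a cuspidal representation $\pi$ with $L(\mathcal E^\eta,s+1/2)=L(\pi\otimes\eta,s)$ for all $\eta$. Second, if $L(\mathcal E^\eta,1)\neq0$, then $\mathcal E^\eta(F)$ and the Tate--Shafarevich group are finite. In this case, up to a power of $2$, the number $L(\mathcal E^\eta,1)\cdot(\#\mathcal E^\eta(F))^2$ is the order of the Tate--Shafarevich group times the product of the Tamagawa numbers.

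The group $\mathcal E^\eta(F)$ has a point of order $\ell$ only if $\eta$ is a subrepresentation of $\mathcal E[\ell]$, which happens for at most two characters. For every other $\eta$ provided by Theorem \ref{thm_mod_l}, both finite groups have order prime to $\ell$. Hence the $\ell$-Selmer group vanishes.
\end{proof}

\section{Consequences for toroidal automorphic forms}
\label{section_toroidal}

\noindent
The same expansion takes the place of the double Dirichlet series that are used in \cite[Section 8]{Lorscheid} for odd $q$.

\begin{thm}
\label{thm_eisenstein}
For every quasi-character $\chi$ of $F^\times\backslash\AA^\times$ and every $s\in\CC$, there are infinitely many quadratic characters $\eta$ with $L(\chi\eta,s)\neq0$.
\end{thm}

\begin{proof}
After replacing $\chi$ by $\chi\,|\cdot|^s$, we may assume that $s=0$. If $\chi^2$ equals $1$ or $|\cdot|^2$, the claim is the classical non-vanishing of quadratic $L$-series at $0$ and $1$. Otherwise, let $\Phi$ be a Schwartz--Bruhat function on the row vectors $\AA^2$. The Eisenstein series
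$$ \Psi(g) \ = \ \chi(\det g)\int_{F^\times\backslash\AA^\times}\ \sum_{r\in F^2-\{0\}}\Phi(a\,rg)\,\chi^2(a)\,d^\times a $$
is defined at $\chi$ by analytic continuation. Its Whittaker coefficient is
$$ W_\Psi(1) \ = \ \int_{\AA^\times}\Phi_2(a,a^{-1})\,\chi^2(a)\,|a|^{-1}\,d^\times a, $$
where $\Phi_2$ is the Fourier transform of $\Phi$ in the second variable. The integrand has compact support, and we can choose $\Phi$ with $W_\Psi(1)\neq0$.

The group $E^\times$ acts simply transitively on $F^2-\{0\}$. So $P_\eta(g\Psi)$ unfolds, as in Hecke's formula, to a multiple of the Tate integral
$$ \int_{\AA_E^\times}\Phi\bigl((0,1)tg\bigr)\,(\chi\eta)(t^2)\,d^\times t. $$
Squaring identifies $\AA_E$ with $\AA$. Hence this is a holomorphic multiple of $L(\chi\eta,0)$. If only finitely many of these values were non-zero, then \eqref{eq_expansion} and Lemma \ref{lemma_invariance} would give $W_\Psi(1)=0$, as in the proof of Theorem \ref{thm_mod_l}.
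\end{proof}

The proof of \cite[Theorem 12.5]{Lorscheid} uses the parity of $q$ only through \cite[Theorem 8.1]{Lorscheid}, which we have just proved for even $q$. We therefore obtain:

\begin{cor}
Let $h$ be the class number of $F$. The space of unramified toroidal Eisenstein series and their derivatives has dimension $h(g_F-1)+1$.\qed
\end{cor}

For cusp forms, we get the following form of the conjecture in \cite{Lorscheid}. The equivalence of (2) and (3) can also be read off from the formula for separable tori in \cite{Qiu}.

\begin{cor}
Let $\pi$ be an unramified cuspidal representation with spherical vector $f$. The following are equivalent.
\begin{enumerate}
 \item $\sum_{\mathcal L\in\Pic X/2\Pic X}f(\Fr_*\mathcal L)=0$.
 \item $L(\pi,1/2)=0$.
 \item $f$ is toroidal.
 \item $f$ is $F_\eta$-toroidal for all but finitely many $\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) says that $C(1)=0$, which is equivalent to (2) by Theorem \ref{thm_unramified}\,(1).

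If (2) holds, then $P_1$ vanishes on $\pi$, by Theorem \ref{thm_main}. Let $g_0\in G_\AA$. By paragraph \ref{pg_forms} and Lemma \ref{lemma_integral}, there is a $\varphi$ such that $\widetilde\varphi(Q_\eta g)$ is the characteristic function of $T_{\eta,\AA}\,g_0K$. Proposition \ref{prop_period} gives $f_{T_\eta}(g_0)=0$, so (3) holds.

Clearly (3) implies (4). Finally, $C(\eta)\neq0$ for infinitely many $\eta$, by Theorems \ref{thm_mod_l} and \ref{thm_unramified}\,(1). So (4) implies $C(1)=0$, by Theorem \ref{thm_unramified}\,(2).
\end{proof}

\begin{rem}
We leave two questions open. If some local root number of $\pi\otimes\eta$ is $-1$, then both sides of Theorem \ref{thm_main}\,(1) vanish. One expects a formula of the same shape on a quaternion algebra when the global root number is $1$. When it is $-1$, one expects that the Heegner points attached to $F^{1/2}$ have heights given by $L'(\pi\otimes\eta,1/2)$ alone. Neither statement is proved here.
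\end{rem}

\end{document}
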